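\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Optimal partitions of de Bruijn graphs via almost universal hitting sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Splitting the de Bruijn graph into equal parts while cutting few edges is a basic step both in binning the substrings of a genome and in building shift-register networks out of chips.
On the graph of order $n$, partitions based on minimizers cut about a fraction $2/n$ of the edges, while the classical lower bound for arbitrary partitions is $1/n$.
We close this gap: for $m$ parts, with $m\to\infty$ and $\log m=o(n)$, the optimum is $(2+o(1))/n$.
The cut edges of a partition form a set that hits almost every long string, and we prove that such sets obey the same asymptotic size bound as universal hitting sets.
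We also find the optimum when the parts have about $\sigma^{n/t}$ vertices, for an integer $t$ and alphabet size $\sigma$.
As consequences, we obtain the leading constants for the efficiency of universal de Bruijn building blocks and for the largest path-unique subgraph.
\end{abstract}

\section{Introduction}

We consider the problem of \emph{partitioning the de Bruijn graph}.
The strings of length $n$ (the $n$-mers) are to be distributed into $m$ parts of equal size, so that consecutive $n$-mers of a sequence usually fall in the same part.
The \emph{cut density} of a partition is the probability that two consecutive $n$-mers of a random sequence fall in different parts.
We want to know how small it can be.

One motivation is sequence analysis.
Counters and assemblers distribute the $n$-mers of their input into bins, and store a run of consecutive $n$-mers in the same bin as a single string~\cite{msp,kmc2}.
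The cut density is the number of such strings per input position.
The usual choice is to bin an $n$-mer according to its \emph{minimizer}~\cite{roberts,winnowing}, which gives a cut density close to $2/n$ when the minimizer is short compared to $n$.
Nothing in the application requires the bin to be a substring, though, and it is natural to ask whether some other hash function does better.

The same problem arose earlier in circuit design.
To build a large Viterbi decoder, Collins \emph{et al.}~\cite{collins} and Dolinar \emph{et al.}~\cite{dkm} divided the de Bruijn graph into identical chips, keeping as many edges as possible inside the chips.
For chips with $\sigma^s$ vertices, where $\sigma$ is the alphabet size, the best possible fraction of external edges has order $1/s$~\cite{cypher,schwabe}.
To our knowledge, its leading constant had not been determined.

The classical lower bound comes from routing along shift paths (see, e.g.,~\cite{leighton}), and for many parts it is about $1/n$.
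It cannot be improved by examining one part at a time.
Indeed, take the $n$-mers that contain a fixed word with no self-overlap, whose length is much larger than $\log n$ and much smaller than $n$.
They form a small set, and only a fraction $(1+o(1))/n$ of its outgoing edges leave it.

Our starting point is an idea of Zheng, Kingsford and Mar\c{c}ais~\cite{zkm}.
They describe a selection scheme by the set of \emph{contexts} in which it makes a new selection.
This set is a \emph{universal hitting set} (UHS): it meets every long enough string.
Its relative size is the density of the scheme, and it must meet every rotation cycle of the de Bruijn graph.
Kille \emph{et al.}~\cite{kille} counted how many times each rotation cycle must be met.
They obtained the bound $\lceil (w+k)/w\rceil/(w+k)$ for forward schemes that sample one $k$-mer out of every $w$.

That argument relies on a guarantee that holds for every string, including the periodic ones, which are exponentially rare.
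A partition offers no such guarantee, and whole rotation cycles may lie inside one part.

Our first contribution is to remove the need for the guarantee.
We show that a set hitting \emph{almost all} strings of a given length satisfies asymptotically the same size bound as a UHS.

Our second contribution is the optimal cut density.
It is $(2+o(1))/n$ when the number of parts is large but subexponential in $n$, so minimizers are asymptotically optimal among all hash functions.
We also find the optimum for several smaller part sizes, and we give an explicit lower bound for all $n$ and $m$.

Our third contribution is to settle the leading constant in two related extremal problems: the universal building blocks of~\cite{collins,dkm}, and the path-unique subgraphs studied for DNA labeling~\cite{labeling,cao}.

The lower bounds are the new part of this work.
The matching constructions adapt the mod-minimizer~\cite{modmini} and a lifting method from~\cite{dkm}, and we prove what we need about them.
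Section~\ref{sec:results} states the results, Section~\ref{sec:proofs} proves them, and Section~\ref{sec:discussion} describes the cases that remain open.

\section{Results}\label{sec:results}

\subsection{Notation}

\paragraph{Strings and de Bruijn graphs.}
The alphabet is $\Sigma=\mathbb{Z}_\sigma$, with $\sigma\ge2$ fixed.
Positions are numbered from $0$, and $S[i,l]$ is the substring of $S$ of length $l$ at position $i$.
In a \emph{circular string} of length $N$, positions are taken modulo $N$.
Random strings have independent uniform letters.

The de Bruijn graph $B_n$ has vertex set $\Sigma^n$.
Each $c\in\Sigma^{n+1}$, called a \emph{context}, is an edge from $c[0,n]$ to $c[1,n]$.
A walk with $\ell$ edges is the same thing as a string of length $n+\ell$.

\paragraph{Almost universal hitting sets.}
The \emph{relative size} of $C\subseteq\Sigma^{n+1}$ is $d(C)=|C|/\sigma^{n+1}$.
Its \emph{miss probability} $\eta_C(\ell)$ is the probability that a random string of length $n+\ell$ has no substring in $C$.
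A UHS is a set with $\eta_C(\ell)=0$.
We call $C$ almost universal when $\eta_C(\ell)$ is small.

\paragraph{Partitions.}
A partition is a function $h$ on $\Sigma^n$, and its parts are the fibers of $h$.
Its set of \emph{cut contexts} is
\[
C_h=\{c\in\Sigma^{n+1} : h(c[0,n])\ne h(c[1,n])\},
\]
and its cut density is $d(C_h)$.
For $2\le m\le\sigma^n$, let $D(n,m)$ be the least cut density of a partition into $m$ parts whose sizes differ by at most one.
We write $s=n-\log_\sigma m$, so that the average part has $\sigma^s$ vertices.

\paragraph{Building blocks and path-unique subgraphs.}
A directed graph $H$ with $\sigma^s$ vertices is a \emph{universal building block of order $s$} if, for every $n\ge s$, the graph $B_n$ has a spanning subgraph made of $\sigma^{n-s}$ disjoint copies of $H$.
Its \emph{efficiency} is $|E(H)|/\sigma^{s+1}$, the fraction of the edges of $B_n$ that belong to the copies.

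A subgraph of $B_n$ is \emph{path-unique} if it has at most one walk with a given first vertex, last vertex and length.

\subsection{Main Results}

\paragraph{Size of almost universal hitting sets.}
The union bound gives
\begin{equation}\label{eq:union}
\ell\, d(C)\ge 1-\eta_C(\ell).
\end{equation}
For a partition, this is the routing bound.
The following theorem gains up to a factor of $2$ when $\ell$ is close to $n$.

\begin{theorem}\label{thm:hitting}
Let $C\subseteq\Sigma^{n+1}$, and let $\ell\ge1$, $t\ge0$ and $N>\max(n,t\ell)$ be integers.
With $r=\lceil \ell/(N-n)\rceil$,
\[
d(C)\ \ge\ \frac{t+1}{N}\left(1-\frac{N}{N-t\ell}\,\eta_C(\ell)^{1/r}\right).
\]
\end{theorem}

The bound of~\cite{kille} quoted above is the case $\eta_C(\ell)=0$, $\ell=w$, $N=n+1=w+k$ and $t+1=\lceil N/w\rceil$.

\paragraph{Optimal cut density.}
The constant in the optimum depends on the ratio $n/s$.

\begin{theorem}\label{thm:partition}
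Suppose that $m\to\infty$, $s\to\infty$ and $n/s\to\tau\in[1,\infty]$.
If $\tau$ is an integer or $\tau=\infty$, then
\[
D(n,m)=\frac{1+1/\tau+o(1)}{s}.
\]
In particular, $D(n,m)=(2+o(1))/n$ whenever $m\to\infty$ and $\log m=o(n)$.
For every finite $\tau$,
\[
\max\left(1+\frac1{\lceil\tau\rceil},\ \frac{\lceil\tau\rceil}{\tau}\right)-o(1)
\ \le\ s\,D(n,m)\ \le\
\min\left(1+\frac1{\lfloor\tau\rfloor},\ \frac{\lceil\tau\rceil+1}{\tau}\right)+o(1).
\]
\end{theorem}

A separate argument gives a bound with no asymptotic assumption, for parts that need not be equal.

\begin{theorem}\label{thm:finite}
Let $0<\mu<1$.
If every part of $h$ has at most $\mu\sigma^n$ vertices, then
\[
d(C_h)\ \ge\ \frac{2}{n+1}\cdot\frac{\ln(1/\mu)}{\ln(1/\mu)+2}.
\]
\end{theorem}

\paragraph{Efficiency of building blocks.}
In the main regime, requiring identical parts costs nothing asymptotically.

\begin{theorem}\label{thm:blocks}
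The largest efficiency of a universal building block of order $s$ is $1-2/s+O(s^{-3/2})$.
\end{theorem}

\paragraph{Size of path-unique subgraphs.}
Theorem~\ref{thm:hitting} also applies to sets of edges that do not come from a partition.

\begin{theorem}\label{thm:unique}
As $n\to\infty$, the largest path-unique subgraph of $B_n$ has
$\sigma^{n+1}\bigl(1-(2+o(1))/n\bigr)$ edges.
\end{theorem}

\section{Methods and Proofs}\label{sec:proofs}

\subsection{Lower bounding the size of almost universal hitting sets}

In this section, we prove Theorem~\ref{thm:hitting}.
The plan is to count contexts on circular strings that are somewhat longer than $n$.
If many of them contain a long stretch that avoids $C$, we splice them into many ordinary strings that avoid $C$.

\subsubsection{Resampling}

The first lemma is a form of the classical inequality for counting walks (compare~\cite{blakley}), with its standard proof by Jensen's inequality.

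\begin{lemma}\label{lem:resample}
Let $G\subseteq\Sigma^N$ and $p=|G|/\sigma^N$, and fix sets of positions $I_1,\dots,I_{r-1}$.
Let $Z^0$ be a random string, and obtain $Z^j$ from $Z^{j-1}$ by replacing the letters in $I_j$ with fresh random letters.
Then
\[
\Pr[Z^0,\dots,Z^{r-1}\in G]\ge p^r.
\]
\end{lemma}

\begin{proof}
We may assume $p>0$.
Among the strings that agree with $z$ outside $I_j$, let $a_j(z)$ be the fraction that belong to $G$.
Define a second chain as follows: $Y^0$ is uniform on $G$, and $Y^j$ is uniform among the elements of $G$ that agree with $Y^{j-1}$ outside $I_j$.
Every $Y^j$ is then uniform on $G$.

The possible trajectories $(y^0,\dots,y^{r-1})$ of $Y$ are exactly the trajectories of $Z$ that stay in $G$.
The probability of such a trajectory under $Z$ is $p\prod_j a_j(y^{j-1})$ times its probability under $Y$.
By Jensen's inequality,
\[
\Pr[Z^0,\dots,Z^{r-1}\in G]
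= p\;\E\prod_{j=1}^{r-1}a_j(Y^{j-1})
\ge p\,\exp\left(\sum_{j=1}^{r-1}\E\ln a_j(Y^{j-1})\right).
\]
Grouping the strings by their letters outside $I_j$ gives
\[
\E\,\frac1{a_j(Y^{j-1})}=\frac{\Pr[a_j(Z^0)>0]}{p}\le\frac1p .
\]
A second use of Jensen's inequality yields $\E\ln a_j(Y^{j-1})\ge\ln p$, and the lemma follows.
\end{proof}

\subsubsection{From circular strings to random strings}

\begin{definition}
Fix $C$ and $\ell$.
A position $i$ of a circular string $Z$ is \emph{charged} if $Z[i,n+1]\in C$.
It is \emph{free} if none of the positions $i,i+1,\dots,i+\ell-1$ is charged.
\end{definition}

\begin{lemma}\label{lem:transfer}
Let $N>n$ and $r=\lceil\ell/(N-n)\rceil$.
In a random circular string of length $N$, each position is free with probability at most $\eta_C(\ell)^{1/r}$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider position $0$.
Let $G$ be the set of circular strings in which it is free, and let $p=|G|/\sigma^N$.
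Put $g=N-n$, and take an infinite random string $S$.
Define circular strings $Z^0,\dots,Z^{r-1}$ by
\[
Z^j_{\,i\bmod N}=S_i\qquad\text{for } jg\le i<jg+N .
\]
The string $Z^0$ is uniform.
The string $Z^j$ is obtained from $Z^{j-1}$ by replacing the letters at positions $(j-1)g,\dots,jg-1$ (modulo $N$) with letters of $S$ that have not been used before.
By Lemma~\ref{lem:resample}, all $r$ strings lie in $G$ with probability at least $p^r$.

Suppose this happens.
Let $0\le i<\ell$ and $j=\lfloor i/g\rfloor$, so that $j\le r-1$.
Since $jg\le i$ and $i+n\le jg+N-1$, we have $S[i,n+1]=Z^j[i,n+1]$.
This context is not in $C$, because $Z^j\in G$.
Hence $S[0,n+\ell]$ has no substring in $C$, and $\eta_C(\ell)\ge p^r$.
\end{proof}

\subsubsection{Counting charged positions}

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
Let $R$ be the number of charged positions in a random circular string of length $N$.
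As $N\ge n+1$, each of its contexts is uniform, so $\E R=N\,d(C)$.

A charged position prevents at most $\ell$ positions from being free.
Therefore, if $R\le t$, at least $N-t\ell$ positions are free.
By Lemma~\ref{lem:transfer} and Markov's inequality,
\[
\Pr[R\le t]\le\frac{N}{N-t\ell}\,\eta_C(\ell)^{1/r}.
\]
The theorem follows from $\E R\ge(t+1)\Pr[R>t]$.
\end{proof}

We will use the theorem in the following asymptotic form.

\begin{lemma}\label{lem:asymptotic}
Consider a sequence of sets $C\subseteq\Sigma^{n+1}$ and lengths $\ell\to\infty$ with $\eta_C(\ell)\to0$ and $n/\ell\to\tau\in(0,\infty)$.
Then
\[
\liminf\ \ell\,d(C)\ \ge\ \max\left(1+\frac1{\lceil\tau\rceil},\ \frac{\lceil\tau\rceil}{\tau}\right).
\]
\end{lemma}

\begin{proof}
Fix an integer $t\ge0$ and a real number $\theta>\max(\tau,t)$, and take $N=\lceil\theta\ell\rceil$.
Eventually $N>\max(n,t\ell)$, and both $r$ and $N/(N-t\ell)$ stay bounded.
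Theorem~\ref{thm:hitting} gives $\liminf\ell\,d(C)\ge(t+1)/\theta$.
Now let $\theta$ decrease to $\max(\tau,t)$, and choose $t=\lceil\tau\rceil$ or $t=\lceil\tau\rceil-1$.
\end{proof}

\subsection{Hitting sets from partitions}

In~\cite{zkm}, the window length of a scheme bounds the length of the walks that avoid its set of contexts.
For a partition, the logarithm of the part size plays this role, up to a small miss probability.

\begin{lemma}\label{lem:cut}
If every part of $h$ has at most $K$ vertices and $1\le\ell\le n$, then $\eta_{C_h}(\ell)\le K\sigma^{-\ell}$.
\end{lemma}

\begin{proof}
A walk that avoids $C_h$ ends in the part where it starts.
Given the first vertex of a random walk with $\ell\le n$ edges, the last vertex is uniform on a set of $\sigma^\ell$ vertices.
At most $K$ of them lie in the starting part.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:partition}]
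The parts have at most $\lceil\sigma^s\rceil\le2\sigma^s$ vertices.
Take $\ell=\min(n,\lceil s+\sqrt s\,\rceil)$, so that $\ell/s\to1$.
By Lemma~\ref{lem:cut},
\[
\eta_{C_h}(\ell)\le 2\max\bigl(1/m,\ \sigma^{-\sqrt s}\bigr)\to0 .
\]
Apply Lemma~\ref{lem:asymptotic} if $\tau$ is finite, and~\eqref{eq:union} if $\tau=\infty$.
\end{proof}

\subsection{Upper bounding the cut density}

\subsubsection{Construction and relative size}

We use the mod-minimizer of Groot Koerkamp and Pibiri~\cite{modmini}.
For $t=1$ it is an ordinary minimizer, and Lemma~\ref{lem:kept} is then the usual analysis of a random order (see~\cite{miniception}).

\begin{definition}\label{def:mod}
Let $t,w,q$ be positive integers with $tw+q-1\le n$, and fix an order on $\Sigma^q$.
For $x\in\Sigma^n$, let $a(x)$ be the position of the smallest of $x[0,q],\dots,x[tw-1,q]$, leftmost in case of ties.
Let $f(x)=a(x)\bmod w\in\{0,\dots,w-1\}$.
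An edge from $x$ to $x'$ is \emph{kept} if $f(x')=f(x)-1$ as integers.
\end{definition}

\begin{lemma}\label{lem:kept}
For some order, the fraction of edges that are not kept is at most
\[
\frac{t+1}{tw+1}+\binom{tw+1}{2}\sigma^{-q}.
\]
\end{lemma}

\begin{proof}
Choose a context and an order uniformly at random, and consider the $q$-mers at positions $0,\dots,tw$ of the context.
Two given ones are equal with probability $\sigma^{-q}$, whether or not they overlap.
This accounts for the second term.

If they are all distinct, the position $a$ of the smallest is uniform on $\{0,\dots,tw\}$.
When $w$ does not divide $a$, we have $0<a<tw$.
The two ends $x,x'$ of the edge then satisfy $a(x)=a$ and $a(x')=a-1$, so the edge is kept.
Exactly $t+1$ values of $a$ are divisible by $w$.
The bound therefore holds on average over the orders, and hence for one of them.
\end{proof}

\subsubsection{Balancing the parts}

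\begin{lemma}\label{lem:balance}
For $t,w,q$ as in Definition~\ref{def:mod},
\[
D(n,m)\le\frac{t+1}{tw+1}+\binom{tw+1}{2}\sigma^{-q}+w\,\sigma^{w-1-s}.
\]
\end{lemma}

\begin{proof}
Use the order from Lemma~\ref{lem:kept}, and consider the connected components formed by the kept edges, ignoring directions.
The word $x[f(x),n-w+1]$ is the same at both ends of a kept edge.
All vertices of a component thus contain a common word of length $n-w+1$, so a component has at most $w\sigma^{w-1}$ vertices.

List the vertices component by component, and divide the list into $m$ intervals whose sizes differ by at most one.
A kept edge is cut only if its component is split, and at most $m-1$ components are split.
Each of them contains at most $w\sigma^{w}$ edges.
These edges add at most $mw\sigma^w/\sigma^{n+1}=w\sigma^{w-1-s}$ to the cut density.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:partition}]
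Fix an integer $t\ge1$, and take
\[
q=\lceil4\log_\sigma(ts+1)\rceil,\qquad
w=\left\lfloor\min\left(s-3\log_\sigma s,\ \frac{n-q+1}{t}\right)\right\rfloor .
\]
For large $s$, each of the last two terms in Lemma~\ref{lem:balance} is at most $s^{-2}$.
Also $w/s\to\min(1,\tau/t)$.
Hence
\[
\limsup\ s\,D(n,m)\le\frac{t+1}{\min(t,\tau)}.
\]
For finite $\tau$, choose $t=\lfloor\tau\rfloor$ or $t=\lceil\tau\rceil$.
For $\tau=\infty$, let $t$ tend to infinity.
When $\tau$ is an integer or infinite, the result equals the lower bound.
\end{proof}

\subsection{An explicit bound from rotation cycles}

In this section, we prove Theorem~\ref{thm:finite} by working on the rotation cycles themselves.
We show that a cycle can lie inside a small part only if many other cycles enter that part.

Let $Z=Z_0\cdots Z_n$ be a random circular string of length $n+1$, and let $H_i=h(Z[i+1,n])$, with indices modulo $n+1$.
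The important property is that $H_i$ does not depend on $Z_i$.
For a value $A$ of $h$, let $W_A$ be the event that $H_i=A$ for all $i$.
Let $R_A$ be the number of $i$ with $H_i\ne A$ and $H_{i+1}=A$.

The next lemma uses the stopping argument behind Gundy's reverse maximal inequality~\cite{gundy}.

\begin{lemma}\label{lem:entries}
If the part $h^{-1}(A)$ has at most $\mu\sigma^n$ vertices, then $\E R_A\ge\Pr[W_A]\,\ln(1/\mu)$.
\end{lemma}

\begin{proof}
For $0\le i\le n$, define $v_i=\Pr[H_i=A\mid Z_0,\dots,Z_{i-1}]$, and let $v^*=\max_i v_i$.
Then $v_0\le\mu$, and $v_n$ is the indicator of $H_n=A$.
Because $H_i$ does not depend on $Z_i$, we also have
\begin{equation}\label{eq:predictable}
v_i=\Pr[H_i=A\mid Z_0,\dots,Z_i].
\end{equation}
It follows that, for $i<n$,
\[
\max(v_{i+1}-v_i,\,0)\le\Pr[H_i\ne A,\ H_{i+1}=A\mid Z_0,\dots,Z_i].
\]
Summing over $i$ and taking expectations gives
\begin{equation}\label{eq:maximal}
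\E R_A\ \ge\ \E[v^*-v_0]\ \ge\ \int_\mu^1\Pr[v^*>\lambda]\,d\lambda .
\end{equation}

Fix $\lambda\in(\mu,1)$, and let $T$ be the first index with $v_T>\lambda$, if there is one.
On $W_A$ we have $v_n=1$, so $1\le T\le n$.
The event $T=i$ is determined by $Z_0,\dots,Z_{i-1}$, and it implies $v_{i-1}\le\lambda$.
By~\eqref{eq:predictable},
\[
\Pr[W_A,\ T=i]\le\Pr[H_{i-1}=A,\ T=i]=\E\bigl[v_{i-1}\mathbf{1}_{T=i}\bigr]\le\lambda\Pr[T=i].
\]
Summing over $i$ yields $\Pr[v^*>\lambda]\ge\Pr[W_A]/\lambda$.
Substituting this in~\eqref{eq:maximal} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The sum $R=\sum_AR_A$ counts the cut contexts of $Z$, so $\E R=(n+1)\,d(C_h)$.
Let $p=\sum_A\Pr[W_A]$ and $L=\ln(1/\mu)$.
Lemma~\ref{lem:entries} gives $\E R\ge pL$.
A non-constant circular sequence changes value at least twice, so $\E R\ge2(1-p)$.
Eliminating $p$ gives $\E R\ge2L/(L+2)$.
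\end{proof}

\subsection{Universal building blocks}

\subsubsection{Construction of the block}

Apply Definition~\ref{def:mod} to $B_s$, with $t=1$, $q=\lceil4\log_\sigma(s+1)\rceil$ and $w=s-q+1$, where $s$ is a large integer.
Use the order from Lemma~\ref{lem:kept}, and let $H_s$ be the spanning subgraph formed by the kept edges.
Then
\begin{equation}\label{eq:efficiency}
\frac{|E(H_s)|}{\sigma^{s+1}}\ge1-\frac{2}{s}-O\left(\frac{\log s}{s^2}\right).
\end{equation}

We lift $H_s$ to larger graphs through the difference map $(\Delta y)_i=y_{i+1}-y_i$ of Lempel~\cite{lempel}.
That graded subgraphs such as $H_s$ can be lifted goes back to Dolinar \emph{et al.}~\cite{dkm}.

\begin{lemma}\label{lem:lift}
The graph $H_s$ is a universal building block of order $s$.
\end{lemma}

\begin{proof}
Let $n=s+r$.
The letter $(\Delta^ry)_i$ is a linear combination of $y_i,\dots,y_{i+r}$ whose first and last coefficients are $\pm1$.
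So $\Delta^ry$ and any $r$ consecutive letters of $y$ can be prescribed freely, and together they determine $y$.

For $x\in\Sigma^s$ and $X\in\Sigma^r$, let $\iota_X(x)$ be the unique $y\in\Sigma^n$ with $\Delta^ry=x$ and $y[f(x),r]=X$.
The map $(x,X)\mapsto\iota_X(x)$ is a bijection onto $\Sigma^n$, since $x$ and then $X$ can be read back from $y$.

Let $c\in\Sigma^{s+1}$ be a kept edge from $x$ to $x'$.
Let $\hat c\in\Sigma^{n+1}$ satisfy $\Delta^r\hat c=c$ and $\hat c[f(x),r]=X$.
Its first $n$-mer is $\iota_X(x)$.
Its last $n$-mer has image $x'$ under $\Delta^r$ and contains $X$ at position $f(x)-1=f(x')$, so it is $\iota_X(x')$.
Thus each $\iota_X$ embeds $H_s$ in $B_n$, and the $\sigma^r$ copies partition the vertices.
\end{proof}

In terms of binning, the function $y\mapsto y[f(\Delta^ry),r]$ has $\sigma^r$ bins of exactly equal size.
By~\eqref{eq:efficiency} and Theorem~\ref{thm:partition}, its cut density is asymptotically optimal when $r\to\infty$ and $r=o(n)$.

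\subsubsection{Bounding the efficiency}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Lemma~\ref{lem:lift} and~\eqref{eq:efficiency} give one direction.
For the other, take any universal building block of order $s$ and efficiency $e$, and let $r=\lceil\sqrt s\,\rceil$.
Its copies partition $B_{s+r}$ into parts of relative size $\sigma^{-r}$, with cut density at most $1-e$.
By Theorem~\ref{thm:finite},
\[
1-e\ \ge\ \frac{2}{s+r+1}\cdot\frac{r\ln\sigma}{r\ln\sigma+2}\ =\ \frac2s-O(s^{-3/2}). \qedhere
\]
\end{proof}

\subsection{Path-unique subgraphs}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $C$ be the set of edges missing from a path-unique subgraph of $B_n$.
The subgraph has at most $\sigma^{2n}$ walks of each length, so $\eta_C(\ell)\le\sigma^{n-\ell}$.
Taking $\ell=n+\lceil\sqrt n\,\rceil$ in Lemma~\ref{lem:asymptotic} gives $d(C)\ge(2-o(1))/n$.

Conversely, $f$ decreases by one along every edge of $H_n$, so every walk in $H_n$ has fewer than $n$ edges.
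The string spelled by such a walk is covered by its first and last $n$-mers.
Hence $H_n$ is path-unique, and~\eqref{eq:efficiency} shows that it has the required number of edges.
\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{Role of the window guarantee.}
The factor $2$ in the density of minimizers might seem to be the price of sampling from every window, or of using a substring as the key.
Theorems~\ref{thm:hitting} and~\ref{thm:partition} show that it remains when both requirements are dropped.
On random sequences, any balanced function with many bins produces runs of average length at most about $n/2$.

\paragraph{Intermediate part sizes.}
We have not determined the constant when $n/s$ tends to a non-integer.
The bounds of Theorem~\ref{thm:partition} then differ by a factor of at most $4/3$, and a similar gap exists for forward sampling schemes~\cite{kille}.
It would be interesting to know whether arbitrary partitions can do better than forward schemes in this range.

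\paragraph{Dependence on the number of parts.}
For a fixed number $m$ of parts and $n\to\infty$, Theorem~\ref{thm:finite} and Lemma~\ref{lem:balance} place $n\,D(n,m)$ asymptotically between $2-4/(\ln m+2)$ and $2$.
We do not know the true rate at which this constant approaches $2$ as $m$ grows.
A natural candidate for the best partition groups the $n$-mers by the quantile of their minimizer's rank.

\end{document}
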